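\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ti}{\mathsf{ti}}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[The Erd\H os--Kleitman--Lemke problem for finite groups]{On the direct and inverse problems of Erd\H os, Kleitman, and Lemke for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20D60, 11B75, 11P70}
\keywords{product-one sequences, cross number, involutions, girth of Cayley digraphs, corners theorem}

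\begin{abstract}
For a finite group $G$, let $\ti(G)$ be the least length which forces a sequence over $G$ to contain a nonempty product-one subsequence of cross number at most $1$. We prove that, uniformly over all finite groups,
\[
\ti(G)=\iota(G)+\mathsf e(G)+O\big(|G|\exp(-c(\log |G|)^{1/1200})\big),
\]
where $\iota(G)$ is the number of involutions, $\mathsf e(G)$ is the largest order of an element, and $c>0$ is absolute. With the same error term we describe all sequences without such a subsequence. The main tool is an inverse theorem for Cayley digraphs of large girth.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A nonempty sequence $S=g_1\bdot\ldots\bdot g_\ell$ over $G$ is a \emph{tiny product-one sequence} if the product of its terms, in a suitable order, is $1$ and its cross number $\mathsf k(S)=\sum_i 1/\ord(g_i)$ is at most $1$. We call a sequence \emph{tiny-free} if it has no subsequence of this kind, and we write $\ti(G)-1$ for the maximal length of a tiny-free sequence. The direct problem asks for the value of $\ti(G)$, and the inverse problem asks what long tiny-free sequences look like.

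Answering a question of Erd\H os and Lemke, Kleitman and Lemke \cite{LK} showed that $\ti(C_n)=n$. They proposed the following extension, and verified it for elementary $p$-groups, dihedral groups, dicyclic groups, and groups of order at most $15$.

\smallskip
\noindent{\bf Conjecture A.} {\it Every finite group $G$ satisfies $\ti(G)\le |G|$.}
\smallskip

For abelian groups this is a theorem of Geroldinger \cite{Ge}; see also \cite{EH}. Girard \cite{Gi} found the order of magnitude of $\ti(G)$ for abelian groups of bounded rank, and Mu, Qi, and Yang \cite{MQY} recently solved both problems for large classes of abelian groups of rank two. The inverse problem was first studied by Zhong \cite{Zh}. Building on work of Savchev--Chen \cite{SC} and Yuan \cite{Yu}, he proved that tiny-free sequences of length at least $(\frac12+\epsilon)n$ over $C_n$ are smooth for large $n$. He also determined $\ti(G)$ and the extremal sequences for dihedral groups and for dicyclic groups of order at least $464$. These two families, which have a cyclic subgroup of index two, seem to be the only infinite families of non-abelian groups treated in the literature.

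We solve both problems asymptotically, with no assumption on the group. Let $\iota(G)$ be the number of elements of order $2$ and let $\mathsf e(G)=\max\{\ord(g)\colon g\in G\}$. In the next three statements
\[
E(G)=C\,|G|\exp\big(-c(\log|G|)^{1/1200}\big),
\]
where $C$ and $c$ are suitable positive absolute constants.

\begin{theorem}\label{th1}
Every finite group $G$ satisfies
\[
\iota(G)+\mathsf e(G)-1\ \le\ \ti(G)\ \le\ \iota(G)+\mathsf e(G)+E(G).
\]
\end{theorem}

For the inverse problem we need a substitute for smooth sequences. A sequence $g_1\bdot\ldots\bdot g_\ell$ over a group $\Gamma$ is called \emph{positive over $\Gamma$} if there are $M\in\N$, an epimorphism $\varphi\colon\Gamma\to\Z/M\Z$, and \emph{weights} $t_1,\ldots,t_\ell\in\N$ such that
\[
\varphi(g_i)=t_i+M\Z\quad\text{for all } i\qquad\text{and}\qquad t_1+\ldots+t_\ell<M.
\]
The empty sequence is positive.

\begin{theorem}\label{th2}
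Let $G$ be a finite group.
\begin{enumerate}
\item Let $\Gamma$ be a subgroup, $S_1$ a sequence of pairwise distinct involutions outside $\Gamma$, and $S_2$ a positive sequence over $\Gamma$. Then $S_1\bdot S_2$ is tiny-free.
\item Conversely, every tiny-free sequence over $G$ has the form $S=S_1\bdot S_2\bdot S_3$, with $S_1$ and $S_2$ as in {\rm (1)} and $|S_3|\le E(G)$.
\item If in addition $|S|=\ti(G)-1$, then $S_1$ misses at most $E(G)+1$ involutions of $G$, we have $|S_2|\ge\mathsf e(G)-E(G)-2$, and all but at most $E(G)+1$ terms of $S_2$ have weight $1$.
\end{enumerate}
\end{theorem}

It follows that the bound of Conjecture A is far from the truth outside three families.

\begin{corollary}\label{co}
If $G$ is not cyclic, dihedral, or an elementary abelian $2$-group, then $\ti(G)\le\frac34|G|+E(G)+12$. The constant $\frac34$ is best possible. In particular, Conjecture A holds for all sufficiently large groups.
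\end{corollary}

Theorem \ref{th1} does not give exact values, and when $\iota(G)+\mathsf e(G)$ is smaller than $E(G)$ it does not give the order of magnitude. Remark \ref{re} shows that the error term contains the cap set problem, as well as the problem of avoiding equilateral triangles in the triangular lattice.

The proofs rest on the following result. We say that a subset $A$ of a group \emph{has girth greater than $m$} if $a_1\cdots a_j\ne1$ for all $j\in[1,m]$ and all $a_1,\ldots,a_j\in A$. In a finite group $\Gamma$ this forces $|\Gamma|>m|A|$, which is Hamidoune's theorem \cite{Ha} that Cayley digraphs satisfy the Caccetta--H\"aggkvist conjecture. We show that every example within a factor $m^{1/20}$ of this bound carries a character which is small on $A$. Here $\|\cdot\|$ is the distance to $0$ in $\R/\Z$.

\begin{theorem}\label{th3}
There is $m_0\in\N$ with the following property. Let $m\ge m_0$ be an integer and let $A$ be a generating set of a finite group $\Gamma$. If $A$ has girth greater than $m$ and $|\Gamma|\le m^{21/20}|A|$, then there is a nontrivial homomorphism $\chi\colon\Gamma\to\R/\Z$ with $\|\chi(a)\|\le 40/m$ for all $a\in A$.
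\end{theorem}

The closest results concern undirected graphs of large diameter. Benjamini, Finucane, and Tessera \cite{BFT} determined their scaling limits, and Breuillard and Tointon \cite{BT} used approximate groups to find a cyclic quotient of large diameter in a subgroup of bounded index. We need a character of the whole group, and we construct it directly.

Section \ref{s2} contains notation and the results that we quote, and Theorem \ref{th3} is proved in Section \ref{s3}. In Section \ref{s4} we show that a tiny-free sequence has few terms of order at least $3$ and small multiplicity. In Section \ref{s5} we show that almost all terms of large multiplicity form a positive sequence, and we complete the proofs.

\section{Preliminaries}\label{s2}

We write $\N$ for the positive integers and $[a,b]$ for the set of integers between $a$ and $b$. Sequences are finite and unordered, and $\bdot$ denotes concatenation. As usual, $|S|$, $\supp(S)$, and $\mathsf v_g(S)$ denote the length, the support, and the multiplicity of $g$. For a set $A$, the sequence in which every element of $A$ occurs exactly $m$ times is denoted by $A^{[m]}$. Note that
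\begin{equation}\label{e0}
\text{if $A^{[m]}$ is tiny-free, then $\ord(a)>m$ for all $a\in A$, and $A$ has girth greater than $m$.}
\end{equation}
Indeed, $\ord(a)$ copies of $a$ form a tiny product-one sequence, which gives the first assertion. A relation of length at most $m$ would then be a subsequence of $A^{[m]}$ of cross number less than $1$.

We shall use three known theorems. The second depends on the classification of finite simple groups.

\begin{theorem}\label{known}
There is an absolute constant $c_0>0$ such that the following hold.
\begin{enumerate}
\item {\rm (Kemperman \cite{Ke})} Let $X$ and $Y$ be finite subsets of a group with $1\in X\cap Y$. If $xy=1$ with $x\in X$ and $y\in Y$ implies $x=y=1$, then $|XY|\ge|X|+|Y|-1$.
\item {\rm (Pyber \cite{Py})} Every finite group $N$ has an abelian subgroup $H$ with $\log|H|\ge c_0\sqrt{\log|N|}$.
\item {\rm (Jaber, Liu, Lovett, Ostuni, and Sawhney \cite[Theorem 1.1]{JLLOS})} Let $H$ be a finite abelian group. If $X\subset H\times H$ contains no three points $(u,v)$, $(ud,v)$, $(u,vd)$ with $d\ne1$, then $|X|\le|H|^2\exp(-c_0(\log|H|)^{1/600})$.
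\end{enumerate}
\end{theorem}

Let $A$ generate a nontrivial finite group $\Gamma$. We put $B=A\cup A^{-1}\cup\{1\}$ and $U_j=(A\cup\{1\})^j$. The \emph{word length} $\ell(x)$ is the least $j\ge0$ with $x\in B^j$, and the \emph{diameter} is $D=\max_x\ell(x)$. The next lemma is standard; compare \cite{Ba} for its second part and \cite{Ha} for its third.

\begin{lemma}\label{cay}
With this notation the following hold.
\begin{enumerate}
\item $|B^j|\ge j|B|/3$ for $j\in[1,D]$, and $|B^j|\le 3j|\Gamma|/D$ for all $j\in\N$.
\item If $Z\subset\Gamma$ and $|Z|\le|\Gamma|/2$, then $|Z\cup Za|\ge 2^{1/(2D)}|Z|$ for some $a\in A$.
\item If $A$ has girth greater than $m$, then $|U_j|>j|A|$ for $j\in[0,m]$. In particular, $|\Gamma|>m|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $g_0=1,g_1,\ldots,g_D$ be the prefixes of a shortest word for an element of word length $D$. The sets $g_{3i}B$ with $0\le 3i<j\le D$ are disjoint subsets of $B^j$. The sets $g_{3ji}B^j$ with $0\le 3ji\le D$ are disjoint subsets of $\Gamma$.

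2. The function $\partial(g)=|Zg\setminus Z|$ satisfies $\partial(gh)\le\partial(g)+\partial(h)$ and $\partial(g^{-1})=\partial(g)$. Its mean over $\Gamma$ is $|Z|-|Z|^2/|\Gamma|\ge|Z|/2$. Hence $\partial(a)\ge|Z|/(2D)$ for some $a\in A$. Now use $1+x\ge2^x$ for $0\le x\le1$.

3. Apply Theorem \ref{known}.1 to $U_j=U_{j-1}U_1$ and use induction.
\end{proof}

\section{On generating sets of large girth}\label{s3}

The idea is that, near the identity, the positive words look like a half-line. We count how many points a generator removes from this half-line, in the way one constructs a homomorphism to $\Z$ from an almost invariant subset of a two-ended group. In a finite group the count turns out to be a homomorphism modulo $|\Gamma|$.

\begin{proof}[Proof of Theorem \ref{th3}]
Throughout, $m$ is sufficiently large. Put $R=\lceil m^{1/20}\rceil$, $w=R^2$, $\rho=R^7$, and $\beta=|B|$. Then $|A|\le\beta\le3|A|$ and $|\Gamma|\le Rm|A|$.

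\medskip\noindent{\bf STEP 1.} {\it Choice of an almost invariant set.}

Let $j=\lfloor (m-1)/2\rfloor$. If $|U_j|>|\Gamma|/2$, then $U_{2j}=\Gamma$ meets $A^{-1}$, contrary to the assumption on the girth. So Lemma \ref{cay}.2 gives $2^{(j-1)/(2D)}|A|\le|\Gamma|$, whence $D\ge m/(10\log m)>\rho$. By Lemma \ref{cay}.1,
\begin{equation}\label{e1}
|B^i|\le iR^2\beta\qquad\text{for all } i\in\N.
\end{equation}
The sets $U_{s+1}\setminus U_s$ with $m/4\le s\le m/2$ are disjoint, and there are at least $m/5$ of them. By Markov's inequality we can fix such an $s$ for which $\Lambda=U_{s+1}\setminus U_s$ satisfies
\begin{equation}\label{e2}
|\Lambda|\le\frac{10|\Gamma|}{m}\le10R\beta
\qquad\text{and}\qquad
\mu:=|\Lambda\cap B^\rho|\le\frac{10|B^\rho|}{m}\le\frac{10R^9\beta}{m}.
\end{equation}
Put $Z=U_s$. For $a\in A$, both $aZ\setminus Z$ and $Za\setminus Z$ lie in $\Lambda$. In particular, $|Zg\setminus Z|\le\ell(g)|\Lambda|$ for all $g\in\Gamma$. Define
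\[
\delta(x)=\frac{|xB\cap Z|}{\beta}\qquad\text{and}\qquad F(x)=\min\big\{1,\max\{0,\,2\delta(x)-\tfrac12\}\big\}.
\]
Thus $F(x)>0$ if and only if $\delta(x)>1/4$, and $F(x)<1$ if and only if $\delta(x)<3/4$. Since $\delta(a^{-1}x)=|xB\cap aZ|/\beta$, we have for all $a\in A$
\begin{equation}\label{e3}
\sum_{x\in\Gamma}|F(x)-F(a^{-1}x)|\le4|\Lambda|
\qquad\text{and}\qquad
F(a^{-1}x)-F(x)\le\frac{2|xB\cap\Lambda|}{\beta}.
\end{equation}

\medskip\noindent{\bf STEP 2.} {\it An annulus on which $F$ is locally constant.}

Call $x$ \emph{regular} if $F$ is identically $0$ or identically $1$ on $xB$. If $x$ is not regular, then $xB^2$ contains more than $\beta/4$ elements of $Z$ and more than $\beta/4$ elements outside $Z$. So it contains more than $\beta^2/16$ pairs $(u,v)$ with $u\in Z$, $v\notin Z$, and $u^{-1}v\in B^4$. By \eqref{e1} and \eqref{e2}, the number of such pairs in $\Gamma$ is
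\[
\sum_{g\in B^4}|Zg\setminus Z|\le4|B^4||\Lambda|\le160R^3\beta^2.
\]
The sets $xB^2$ and $yB^2$ are disjoint if $|\ell(x)-\ell(y)|\ge5$. Hence $\ell$ takes at most $5\cdot16\cdot160R^3$ values on the elements which are not regular. Therefore there is $r\in[w,\rho-w]$ such that every $x$ with $|\ell(x)-r|\le w$ is regular.

We claim that
\begin{equation}\label{e4}
F(a^{-1}x)=F(x)\qquad\text{whenever } a\in A \text{ and } |\ell(x)-r|\le2.
\end{equation}
Indeed, the balls $xB^{w-3}$ and $a^{-1}xB^{w-3}$ consist of regular elements. So $F$ is constant on each of them, with value $0$ or $1$. If the two values were different, then the sum in \eqref{e3} would be at least $|B^{w-3}|\ge(w-3)\beta/3>40R\beta\ge4|\Lambda|$, a contradiction.

\medskip\noindent{\bf STEP 3.} {\it Construction of $\chi$.}

For $a\in A$, $b\in B$, and $x\in B^r$ put
\[
f_a(x)=F(x)-F(a^{-1}x),\qquad \omega_b(x)=F(xb)-F(x),\qquad F_0(x)=F(x),
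\]
and let all three functions vanish outside $B^r$. By Step 2, if $\ell(x)\ge r-1$, then $f_a(x)=\omega_b(x)=0$ and $F_0(x)\in\Z$. It follows that, for all $x\in\Gamma$,
\begin{align}
f_a(xb)-f_a(x)&=\omega_b(x)-\omega_b(a^{-1}x),\label{e5}\\
f_a(x)&\equiv F_0(x)-F_0(a^{-1}x)\pmod 1.\label{e6}
\end{align}
To see this, suppose first that $\ell(x)\le r-1$. Then $x$, $xb$, and $a^{-1}x$ lie in $B^r$, and both formulas follow from the definitions. If $\ell(x)\ge r$, then these three elements have word length at least $r-1$, so all terms of \eqref{e5} vanish and all terms of \eqref{e6} are integers.

Let $\tau(a)=\sum_{x\in\Gamma}f_a(x)$. By \eqref{e2} and \eqref{e3}, we have $|\tau(a)|\le40|\Gamma|/m$. Suppose that $a_1\cdots a_k=1$ with $a_i\in A$. Put $p_i=a_1\cdots a_i$, so that $p_0=p_k=1$, and let
\[
\Phi(x)=\sum_{i=1}^kf_{a_i}(p_{i-1}^{-1}x).
\]
By \eqref{e5}, the difference $\Phi(xb)-\Phi(x)$ telescopes to $0$ for all $b\in B$, so $\Phi$ is constant. By \eqref{e6}, its value is an integer. Summing over $x$ we obtain $\tau(a_1)+\ldots+\tau(a_k)\in|\Gamma|\Z$.

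Since $\Gamma$ is finite, each of its elements is a product of elements of $A$. Two such products with the same value can be completed to relations by the same word. Hence $a\mapsto\tau(a)/|\Gamma|+\Z$ extends to a homomorphism $\chi\colon\Gamma\to\R/\Z$, and $\|\chi(a)\|\le40/m$ for all $a\in A$.

\medskip\noindent{\bf STEP 4.} {\it The homomorphism $\chi$ is nontrivial.}

Assume that it is trivial. As $|\tau(a)|<|\Gamma|$, this means that $\tau(a)=0$ for all $a\in A$. By the second inequality in \eqref{e3}, the negative values of $f_a$ have sum at least $-2\mu$. Thus $\sum_x|f_a(x)|\le4\mu$, and consequently
\[
\sum_{x\in B^{r-1}}|F(bx)-F(x)|\le4\mu\qquad\text{for all } b\in B.
\]
Applying this to one letter at a time, we get
\begin{equation}\label{e7}
\sum_{y\in B}|F(hy)-F(y)|\le4r\mu\qquad\text{for all } h\in B^{r-2}.
\end{equation}

By Lemma \ref{cay}.3 and \eqref{e1}, we have $|U_{s-1}|>m\beta/15>|B^\rho|$. So some element of $U_{s-1}$ has word length greater than $\rho$, and passing to a prefix we find $g\in U_{s-1}$ with $\ell(g)=r-2$. Both $g$ and $g^{-1}$ are regular. Since $gA\subset Z$, we have $\delta(g)\ge1/3$, and therefore $F=1$ on $gB$. On the other hand, $g^{-1}A^{-1}$ is disjoint from $Z$, because $g^{-1}a^{-1}=z\in Z$ would give a relation $agz=1$ of length at most $2s\le m$. So $\delta(g^{-1})\le2/3$, and $F=0$ on $g^{-1}B$. Now \eqref{e7}, for $h=g$ and $h=g^{-1}$, yields
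\[
\beta\le8r\mu\le80R^{16}\beta/m,
\]
which is false for large $m$.
\end{proof}

\section{On terms of small multiplicity}\label{s4}

We first show that a long sequence with a large support has a fairly short product-one subsequence. The proof uses the growth method of Erd\H os--Heilbronn and Olson \cite{Ol}.

\begin{lemma}\label{short}
Let $G$ be a group of order $n\ge2$, let $\lambda=\lceil\log_2n\rceil$, and let $m,R\in\N$. If $A\subset G$ satisfies $m|A|\ge n/R$ and $|A|>100R\lambda^2$, then $A^{[m]}$ has a nonempty product-one subsequence of length at most $25mR\lambda$.
\end{lemma}

\begin{proof}
Put $u=|A|/(4\lambda)>25R\lambda$, and choose a subgroup $\Gamma$ which maximizes $|A\cap\Gamma|-u\log_2|\Gamma|$. Comparison with $G$ gives $|A\cap\Gamma|\ge3|A|/4$. Comparison with a proper subgroup of $\Gamma$ shows that this subgroup misses at least $u$ elements of $A\cap\Gamma$.

Let $T=(A\cap\Gamma)^{[m]}$. Removing at most $25mR\lambda$ terms from $T$ deletes fewer than $u$ elements from its support. So the remaining support generates $\Gamma$ and has at least $|A|/2$ elements. By Lemma \ref{cay}.1 with $j=1$, the corresponding diameter is at most $6n/|A|\le6mR$.

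Start with $Z=\{1\}$. As long as $|Z|\le|\Gamma|/2$, use Lemma \ref{cay}.2 to remove a term $a$ from $T$ with $|Z\cup Za|\ge2^{1/(12mR)}|Z|$, and replace $Z$ by $Z\cup Za$. After at most $12mR\lambda$ steps we have a set $Z_1$ with $|Z_1|>|\Gamma|/2$, all of whose elements are products of subsequences of the removed terms. Repeat the process with the remaining terms to get a second such set $Z_2$, and then take one more term $a$. Since $a^{-1}\in\Gamma=Z_1Z_2$, the assertion follows.
\end{proof}

Next we consider elements of equal order in a single coset. In the relation $x^k=1$ we replace factors $x^2$ by products $yz$ of other terms. Fox and Sauermann \cite{FS} used this substitution over $\mathbb F_p^r$. To solve $yz=x^2$ we look for corners in a large abelian subgroup, an idea due to Solymosi \cite{So} and Fox (see \cite[Section 1.1]{JLLOS}). The solutions with $y=z$ require an additional argument.

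\begin{proposition}\label{coset}
There is an absolute constant $C_1$ with the following property. Let $N$ be a subgroup of a finite group, let $x_0$ normalize $N$, and let $A\subset x_0N$ consist of elements of the same order $k\ge3$. Let $m\in\N$ and $P\ge10$ satisfy $|A|\ge|N|/P$ and $k\le Pm$. If $A^{[m]}$ is tiny-free, then $\log|N|\le C_1(\log P)^{1200}$.
\end{proposition}

\begin{proof}
By assumption, $A^{[m]}$ has no product-one subsequence of length $k$. Choose an abelian subgroup $H\subset N$ by Theorem \ref{known}.2. For $x\in x_0N$ let
\[
H_x=\{d\in H\colon x^{-1}dx=d^{-1}\}.
\]
This is a subgroup of $H$, it commutes with $x^2$, and $H_{xh}=H_x$ for all $h\in H$. In particular, the sets $xH_x$ form a partition of $x_0N$. For $d,d'\in H_x$ we have
\begin{equation}\label{e8}
(xd)(xd')=x^2d^{-1}d'.
\end{equation}

\medskip\noindent{\bf STEP 1.} {\it For $x\in A$ we have $|A\cap xH_x|<3\sqrt{|H_x|}+P+10$.}

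All elements of $xH_x$ have the same square. If $k$ is odd, it follows that $A\cap xH_x=\{x\}$. Let $k$ be even, and write $k=4i$ or $k=4i+6$ with $i\ge0$. Assume that $Y=\{d\in H_x\colon xd\in A\}$ has at least $3\sqrt{|H_x|}+P+10$ elements.

Since $(|Y|-1)(|Y|-2)>9|H_x|$, there are more than $3|Y|/2$ three-element subsets of $Y$ with the same product. Two of them share at most one element, so each element lies in fewer than $|Y|/2$ of them. Hence two of them are disjoint. Writing their elements alternately and using \eqref{e8}, we get six distinct elements of $A$ with product $x^6$.

Similarly, any $3\sqrt{|H_x|}+4$ or more elements of $Y$ contain two different pairs with the same product. These pairs are disjoint, and they give four distinct elements of $A$ with product $x^4$. As $4(\lceil i/m\rceil-1)\le P$, we can choose $\lceil i/m\rceil$ such quadruples, disjoint from each other and from the six elements above. Using each quadruple at most $m$ times, and the six elements once if $k=4i+6$, we obtain a subsequence of $A^{[m]}$ of length $k$ with product $x^k=1$. This is a contradiction.

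\medskip\noindent{\bf STEP 2.} {\it Passing to a set without corners.}

By Step 1, the density of $A$ in each class $xH_x$ with $|H_x|>100P^2$ is less than $1/(2P)$. Therefore $A'=\{x\in A\colon|H_x|\le100P^2\}$ has at least $|N|/(2P)$ elements.

For $x\in A'$, an \emph{$x$-pair} is a two-element set $\{y,z\}\subset A\setminus\{x\}$ whose product in some order is $x^2$. Fix a maximal family of disjoint $x$-pairs, say with $t$ members. Then $tm<\lfloor k/2\rfloor$. Otherwise $\lfloor k/2\rfloor$ pairs, none used more than $m$ times, together with $x$ itself if $k$ is odd, would form a product-one subsequence of length $k$. Let $W_x$ be the union of $xH_x$ and these $t$ pairs. Then $|W_x|\le100P^2+P\le101P^2$.

Join distinct $x,y\in A'$ if $y\in W_x$ or $x\in W_y$. This graph has average degree at most $202P^2$. By Tur\'an's theorem it has an independent set $I$ with $|I|\ge|N|/(406P^3)$.

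For fixed $u,v\in H$, the map $g\mapsto u^{-1}gv$ permutes $x_0N$. By averaging, there is $g\in x_0N$ such that
\[
X=\{(u,v)\in H\times H\colon u^{-1}gv\in I\}
\]
has at least $|H|^2/(406P^3)$ elements. Suppose that $(u,v),(ud,v),(u,vd)\in X$ with $d\ne1$, and put $x=u^{-1}gv$. Then $y=xd$ and $z=d^{-1}x$ lie in $I\setminus\{x\}$, hence outside $W_x$, and $yz=x^2$. Since $y\notin xH_x$, we have $d\notin H_x$, which means that $y\ne z$. So $\{y,z\}$ is an $x$-pair disjoint from $W_x$, contrary to maximality.

Thus Theorem \ref{known}.3 applies to $X$ and gives $c_0(\log|H|)^{1/600}\le\log(406P^3)$. The assertion follows from the choice of $H$.
\end{proof}

Theorem \ref{th3} reduces the general case to this one.

\begin{proposition}\label{small}
There is an absolute constant $c_1>0$ such that the following holds for all groups $G$ of sufficiently large order $n$. Let $R=\lfloor\exp(c_1(\log n)^{1/1200})\rfloor$ and $m\in[1,n^{24/25}]$. If $A\subset G$ consists of elements of order at least $3$ and $A^{[m]}$ is tiny-free, then $m|A|<n/R$.
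\end{proposition}

\begin{proof}
Choose $c_1$ with $C_1(44c_1)^{1200}<1/30$. Note that $R=n^{o(1)}$ and $R/\log n\to\infty$. Assume to the contrary that $m|A|\ge n/R$. Then $|A|\ge n^{1/25}/R$.

Suppose that at least half of the elements of $A$ have order at least $mR^2$. Lemma \ref{short}, applied to these elements with $2R$ in place of $R$, gives a product-one subsequence of length at most $50mR\lceil\log_2n\rceil\le mR^2$. This subsequence is tiny, which is impossible. Hence
\[
A_1=\{a\in A\colon\ord(a)<mR^2\}\qquad\text{satisfies}\qquad m|A_1|\ge n/(2R).
\]

We shall find a subgroup $N$ with $|N|\ge n^{1/30}$, an element $x_0$ normalizing $N$, and a set $A_2\subset A_1\cap x_0N$ of elements of equal order with $|A_2|\ge|N|/R^{44}$. Proposition \ref{coset} with $P=R^{44}$ then gives $\log|N|<\frac1{30}\log n$, the desired contradiction. We distinguish two cases.

\medskip\noindent{\bf CASE 1.} $m<(2R)^{20}$.

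Take $N=G$ and $x_0=1$, and let $A_2$ be a largest subset of $A_1$ whose elements have equal order. Then $|A_2|\ge|A_1|/(mR^2)\ge n/(2m^2R^3)\ge n/R^{44}$.

\medskip\noindent{\bf CASE 2.} $m\ge(2R)^{20}$.

By \eqref{e0}, the set $A_1$ has girth greater than $m$, and $\Gamma=\langle A_1\rangle$ satisfies $|\Gamma|\le2Rm|A_1|\le m^{21/20}|A_1|$. Let $\chi$ be given by Theorem \ref{th3}, let $N$ be its kernel, and put $M=|\chi(\Gamma)|$. Some $\chi(a)$ with $a\in A_1$ is nonzero, so $M\ge m/40$. Let $A'=A_1\cap x_0N$ be a largest fibre of $\chi$ on $A_1$, where $x_0\in A_1$.

We bound the number of values of $\chi$ on $A_1$ in two ways. First, there are at most $80M/m+1\le120M/m$ of them. Hence
\begin{equation}\label{e9}
|A'|\ge\frac{m|A_1|}{120M}\ge\frac{|N|}{240R}.
\end{equation}
Second, each value has the form $j/\ord(a)+\Z$ with $|j|\le40R^2$, and $\ord(a)$ divides $n$. Since $n$ has $n^{o(1)}$ divisors, there are only $n^{o(1)}$ values. Hence $|N|\ge|A'|\ge n^{1/25-o(1)}\ge n^{1/30}$.

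Let $k_0$ be the order of $\chi(x_0)$. Then $|\langle A'\rangle|\le k_0|N|$, so Lemma \ref{cay}.3 and \eqref{e9} give $k_0>m/(240R)$. The order of each element of $A'$ is a multiple of $k_0$ below $mR^2$, so at most $240R^3$ orders occur. The elements of $A'$ with the most frequent order form a set $A_2$ with $|A_2|\ge|N|/(240^2R^4)\ge|N|/R^{44}$.
\end{proof}

\section{On terms of large multiplicity}\label{s5}

\begin{proposition}\label{large}
Let $G$ be a group of sufficiently large order $n$, let $m=\lfloor n^{24/25}\rfloor$, and let $S$ be a tiny-free sequence over $G$ with $\mathsf v_g(S)>m$ for all $g\in\supp(S)$. Then $\Gamma=\langle\supp(S)\rangle$ has at most $n^{1/5}$ involutions, and deleting at most $n^{1/5}$ suitable terms from $S$ leaves a positive sequence over $\Gamma$.
\end{proposition}

\begin{proof}
We may assume that $A=\supp(S)$ is nonempty. Put $K=\lceil40n/m\rceil=O(n^{1/25})$. By \eqref{e0}, the set $A$ has girth greater than $m$, so $|A|\le K$ by Lemma \ref{cay}.3. Since $n\le m^{21/20}$, Theorem \ref{th3} provides a homomorphism $\chi$. Its image has order $M_1\ge m/40$, and so $|\ker\chi|\le K$. For $a\in A$ we can write $\chi(a)=qt_a/M_1+\Z$, where $q$ is a fixed nonzero integer and the $t_a$ are integers with $|t_a|\le K$ and greatest common divisor $1$. Changing all signs if necessary, we fix $a_0\in A$ with $t_{a_0}>0$.

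Let $\widetilde\Gamma$ be the subgroup of $\Gamma\times\Z$ generated by the elements $\tilde a=(a,t_a)$ with $a\in A$. It projects onto both factors. Therefore $N=\{g\colon(g,0)\in\widetilde\Gamma\}$ is normal in $\Gamma$, and $\Gamma/N$ is a quotient of $\widetilde\Gamma/(N\times\{0\})\cong\Z$. Thus there is an epimorphism $\varphi\colon\Gamma\to\Z/M\Z$ with kernel $N$ such that
\[
\widetilde\Gamma=\{(g,j)\colon\varphi(g)=j+M\Z\}.
\]
Every $(g,j)\in\widetilde\Gamma$ satisfies $\chi(g)=qj/M_1+\Z$, so $N\subset\ker\chi$. Hence $|N|\le K$ and $M\ge m/40$. In particular, $\Gamma$ has at most $2K$ involutions. Moreover, $\langle\tilde a_0\rangle$ has index $|N|t_{a_0}\le K^2$ in $\widetilde\Gamma$.

We claim that $t_a>0$ for all $a\in A$. If $t_a=0$, then $a\in N$, although $\ord(a)>m>K$. If $t_a<0$, choose $j\in[1,K^2]$ with $\tilde a^j\in\langle\tilde a_0\rangle$. Comparing second coordinates, we see that $\tilde a^j=\tilde a_0^{-i}$ with $i\in[1,K^3]$. Then $a^ja_0^i=1$ is a relation of length at most $m$, a contradiction.

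Give each term $a$ the weight $t_a$, and write $t(T)$ for the total weight of a sequence $T$ over $A$. As in the cyclic case \cite{Zh}, the inequality $\ord(a)\ge\ord(\varphi(a))\ge M/t_a$ gives
\begin{equation}\label{e10}
\mathsf k(T)\le t(T)/M.
\end{equation}
Let $S_0$ arise from $S$ by deleting $3K^3$ copies of each element of $A$. At most $3K^4\le n^{1/5}$ terms are deleted. It remains to show that $t(S_0)<M$.

Assume the contrary. Since $M>2K^3$ and all weights are at most $K$, there is a subsequence $U$ of $S_0$ with $M-2K^3<t(U)\le M-K^3$. Let $(u,t(U))\in\widetilde\Gamma$ be the product of the lifts $\tilde a$ of its terms, in any order. Then also $(u,t(U)-M)\in\widetilde\Gamma$. Right multiplication by the elements $\tilde a$ generates a transitive permutation group on the at most $K^2$ right cosets of $\langle\tilde a_0\rangle$. So every coset can be reached from every other by fewer than $K^2$ such multiplications, without using inverses. Hence there are $i\in\Z$ and a sequence $V$ over $A$ with $|V|<K^2$, having product $v$ in some order, such that
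\[
(u,t(U)-M)\,(v,t(V))=\tilde a_0^{-i}.
\]
Since $t(V)<K^3$, the second coordinate gives $0<it_{a_0}=M-t(U)-t(V)<2K^3$. The first gives $uva_0^i=1$. The deleted terms suffice to supply $V$ and $i$ copies of $a_0$. Together with $U$, these form a product-one subsequence of $S$ of weight exactly $M$. By \eqref{e10} it is tiny, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
We begin with Theorem \ref{th2}.1. Suppose that $T$ is a tiny product-one subsequence of $S_1\bdot S_2$. A positive sequence has no nonempty product-one subsequence, so $T$ contains a term of $S_1$. A product with exactly one factor outside $\Gamma$ is not $1$, so $T$ contains at least two terms of $S_1$. These already have cross number $1$. Thus $T$ consists of two distinct involutions, whose product is not $1$, a contradiction.

Now let $g$ have order $\mathsf e(G)$. Take $\Gamma=\langle g\rangle$, let $S_2$ consist of $\mathsf e(G)-1$ copies of $g$, and let $S_1$ consist of all involutions outside $\Gamma$. Then $|S_1|\ge\iota(G)-1$, and we obtain the lower bound in Theorem \ref{th1}.

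Next we prove Theorem \ref{th2}.2 with $c=c_1/2$. Tiny-free sequences have length less than $|G|^2$, so by enlarging $C$ we may assume that $n=|G|$ is large. Let $S$ be tiny-free. Then $1\notin\supp(S)$, and no involution occurs twice. Let $m=\lfloor n^{24/25}\rfloor$, and for $j\in[1,m]$ put
\[
A_j=\{g\in G\colon\ord(g)\ge3\text{ and }\mathsf v_g(S)\ge j\}.
\]
Since $A_j^{[j]}$ is a subsequence of $S$, Proposition \ref{small} gives $|A_j|<n/(jR)$. So the number of terms of $S$ which have order at least $3$ and multiplicity at most $m$ is at most
\[
\sum_{j=1}^m|A_j|\le\frac{n(1+\log n)}{R}.
\]
Apply Proposition \ref{large} to the subsequence of all terms of multiplicity greater than $m$. It yields a subgroup $\Gamma$ and a positive sequence $S_2$ over $\Gamma$. Let $S_1$ consist of the involutions of $S$ outside $\Gamma$, and let $S_3$ consist of all remaining terms. Then
\[
|S_3|\le\frac{n(1+\log n)}{R}+2n^{1/5}\le E(G).
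\]

If $\Gamma$ maps onto $\Z/M\Z$, then it has an element whose order is a multiple of $M$. So the total weight of $S_2$, and hence its length, is at most $\mathsf e(G)-1$. As $|S_1|\le\iota(G)$, the upper bound in Theorem \ref{th1} follows.

Finally, let $|S|=\ti(G)-1$. By the lower bound, $|S_1|+|S_2|\ge\iota(G)+\mathsf e(G)-2-E(G)$. This gives the assertions on $|S_1|$ and $|S_2|$ in Theorem \ref{th2}.3. The number of terms of $S_2$ of weight at least $2$ is at most $\mathsf e(G)-1-|S_2|\le E(G)+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co}]
Write $n=|G|$, $\iota=\iota(G)$, $e=\mathsf e(G)\ge3$, and $r=n/e\ge2$, and let $g$ have order $e$. By Theorem \ref{th1}, it suffices for the first assertion to show that $\iota+e\le3n/4+12$.

Let $r=2$. If $x\notin\langle g\rangle$ is an involution, then the involutions outside $\langle g\rangle$ are the elements $xh$ with $h\in\langle g\rangle$ inverted by $x$. These $h$ form a proper subgroup of $\langle g\rangle$, as $G$ is not dihedral. So $\iota\le n/4+1$.

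Let $r=3$. If $\langle g\rangle$ is normal, then it contains all involutions. Otherwise its conjugates generate $G$, so their intersection is a central cyclic subgroup, and it has index $6$. Each of its cosets contains at most two involutions. In both cases $\iota\le12$.

Let $r\ge4$. We may assume that $\iota>n/2$. Then $g$ is a product of two involutions, so it is conjugate to $g^{-1}$, and $g^2$ lies in the commutator subgroup $G'$. Hence $|G'|\ge\max\{2,e/2\}$. By the Frobenius--Schur formula, $\iota+1$ is at most the sum of the degrees of the irreducible characters, and this sum is at most $n/2+n/(2|G'|)$. If $e=3$, then $\iota+e\le3n/4+2$. If $e\ge4$, then $\iota+e\le n/2+r+e\le3n/4+4$, because $(r-4)(e-4)\ge0$.

The direct product of the dihedral group of order $8$ with $C_2^k$ has $\iota=3n/4-1$, so the constant $3/4$ cannot be lowered. For the three excluded families, Conjecture A was proved in \cite{LK}.
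\end{proof}

\begin{remark}\label{re}
The error term in Theorem \ref{th1} cannot be omitted. If $X\subset\mathbb F_3^{k}$ contains no three points on a line, then the elements of $\{1\}\times X$ form a tiny-free sequence over $C_3^{k+1}$, whereas $\iota+\mathsf e=3$. Already $X=\{0,1\}^k$ shows that the error can exceed $|G|^{0.63}$.

A power saving would have a geometric consequence. Let $\zeta=e^{2\pi i/3}$, let $q\ge5$ be a prime, and let $G$ be the group of all maps $z\mapsto\zeta^jz+b$ of $\Z[\zeta]/(q)$. Then $|G|=3q^2$, $\iota(G)=0$, and $\mathsf e(G)=q$. The maps $g_b\colon z\mapsto\zeta z+b$ have order $3$, and $g_{b_1}g_{b_2}g_{b_3}=1$ if and only if $b_1+\zeta b_2+\zeta^2b_3=0$. So if $X\subset\{u+v\zeta\colon u,v\in[0,q/10]\}$ contains no equilateral triangle, then the $g_b$ with $b\in X$ form a tiny-free sequence. Replacing $E(G)$ by $O(|G|^{1-\epsilon})$ would therefore give a power saving for subsets of the triangular grid without equilateral triangles. To our knowledge this is an open problem.
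\end{remark}

\end{document}
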